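\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\dif{{\rm d}}
\def\eps{\varepsilon}
\def\mE{{\mathbb E}}
\def\mH{{\mathbb H}}
\def\mR{{\mathbb R}}
\def\mT{{\mathbb T}}
\def\mZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\fe{{\mathfrak e}}
\allowdisplaybreaks

\begin{document}

\title[Anomalous dissipation and the four-fifths law]{Stochastic Hyperviscous 3D Navier-Stokes Equations: Invariant Measures, Anomalous Dissipation and the Four-Fifths Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

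\begin{abstract}
We study the 3D Navier-Stokes equation on the torus, regularized by an arbitrarily small hyperviscous term of order $p>3/2$ and driven by a homogeneous additive noise which is white in time. We consider any class of noises in which the total input of energy is allowed to diverge, however slowly. For a generic noise in such a class, we prove that every invariant measure exhibits weak anomalous dissipation along a sequence of vanishing viscosities. Kolmogorov's four-fifths and four-thirds laws then follow without any hypothesis on the solutions. The noise does not depend on the viscosity, and no symmetry is imposed on the flow.
\end{abstract}

\thanks{{\it AMS Classification}: 60H15, 35Q30, 76F02}
\maketitle
\tableofcontents

\section{Introduction}

An incompressible fluid of viscosity $\nu>0$, stirred by a force $f$, obeys the Navier-Stokes equations (NSE)
$$
\partial_tu=\nu\Delta u-(u\cdot\nabla)u+\nabla\pi+f,\qquad {\rm div}\,u=0 .
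$$
In dimension three, their statistical theory is often developed for a regularized model. R\"ockner and Zhang \cite{RZ} subtract a taming term $g_N(|u|^2)u$, which acts only where $|u|^2>N$. They show that the tamed equation with noise is well posed, and that on the torus it has exactly one invariant measure if enough modes are forced. Such a measure is meant to describe steady turbulence. The main question about it is therefore whether it obeys Kolmogorov's laws \cite{Ko} as $\nu\to0$.

A taming term with fixed $N$ is not suited to this question, since it can remove energy at the largest scales. We use instead the hyperviscous regularization of Lions \cite{Li}. Our model equation on $\mT^3$ is
\begin{equation}\label{NS0}
\dif u=\big[\nu\Delta u-\nu\gamma(-\Delta)^pu-(u\cdot\nabla)u+\nabla\pi\big]\dif t+Q\,\dif W,\qquad {\rm div}\,u=0 .
\end{equation}
Here $p>3/2$ and $\gamma>0$ are fixed, and $\gamma$ may be as small as we like. The noise is homogeneous in space and feeds energy into the Fourier mode $k$ at the rate $q_k$. A hyperviscous equation of this type, with $p=2$, is the 3D fluid model of \cite{BBP}.

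Stationary solutions of the unregularized 3D equation were constructed by Flandoli and Gatarek \cite{FG}, and ergodicity was studied in \cite{DD,FR}. Far less is known about the limit $\nu\to0$. If $\eps=\sum q_k$ is finite, the energy balance gives $\nu\mE\|u\|^2\le\eps$, and for the linear equation $\nu\mE\|u\|^2$ does not depend on $\nu$. Bedrossian, Coti Zelati, Punshon-Smith and Weber \cite{BCPW} proved that the four-fifths law for the NSE follows as soon as this trivial bound is improved to
\begin{equation}\label{WAD}
\nu\,\mE\|u\|^2\to0 .
\end{equation}
They called \eqref{WAD} weak anomalous dissipation, observed that it fails for a noise with one mode, and posed the existence of solutions satisfying it as an open problem. The unconditional results in the literature known to us concern passive scalars \cite{BBP}, shell models \cite{FGV}, finite dimensional systems with degenerate damping \cite{BL}, and flows driven by forces which depend on $\nu$ and are built from a prescribed velocity field \cite{BD,HPZZ}. See \cite{Dr} for a recent survey.

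In the present paper we prove \eqref{WAD} for Eq.~\eqref{NS0} with a fixed additive noise. Let $g$ be a weight which tends to infinity, as slowly as we please, and consider all noises with $\sum q_k/g(|k|)<\infty$. We show that a generic noise in this class admits a sequence $\nu_n\to0$ along which \eqref{WAD} holds for \emph{every} invariant measure (Theorem \ref{Th2}). The noise may be prescribed arbitrarily on any finite set of modes. Along this sequence, the mean energy flux through each wavenumber converges to the power injected below it, and the four-fifths law holds on inertial ranges of unbounded length (Theorem \ref{Th3}).

These results fall short of the problem posed in \cite{BCPW} in three respects. We need $\gamma>0$. We need $g$ to be unbounded, so that the total input may be infinite. And for a fixed noise we only obtain a sequence of viscosities. The problem for $\gamma=0$ and finite input is not settled here. We also do not claim that the energy stays bounded, or that the transfer of energy is local in scale.

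The mechanism is eddy viscosity. Fluctuations excited near the dissipation scale are distorted by the large eddies and take energy from them. This is a classical heuristic \cite{FNS,Kr}, and for transport noise a rigorous counterpart appears in \cite{FL}. With additive noise there is a further difficulty. The fluctuations bring their own energy, much more than they are supposed to drain, and a strong large-scale flow could feed on them. No bound on that flow which excludes this is available beforehand.

We deal with this in two steps. First, we bound the small-scale dissipation from below by the solution of a scalar kinetic equation along particle paths. This step uses the equations of rapid distortion theory and their conservation law \cite{BP,FV,LH}, and the estimate of Crippa and De Lellis \cite{CD} for Sobolev flows. Second, we choose the noise spectrum so that the kinetic equation satisfies a quadratic identity with a sign, valid for every history of the strain. The lower bound drawn from this identity is a variational estimate in the spirit of \cite{LQSY}. The scaling that we use is Kuksin's \cite{Ku}.

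The paper is arranged as follows. Section 2 fixes the notation and contains the basic facts on invariant measures and a tightness criterion. In Section 3 we prove the eddy viscosity estimate. In Section 4 we pass to a noise independent of $\nu$, and in Section 5 we derive the flux laws. Two standard computations are placed in the Appendix.

\section{Preliminaries}

\subsection{Notations and Assumptions}
We equip $\mT^3=(\mR/2\pi\mZ)^3$ with the normalized Lebesgue measure. Let $\mH$ be the space of real, square integrable, divergence free vector fields $u=\sum_{k\ne0}\hat u_ke^{ik\cdot x}$, with norm $\|\cdot\|$. We write $b(D)$ for the Fourier multiplier with symbol $b$, $P_K$ for the projection onto the modes $|k|\le K$, and $B(u,v)$ for the Leray projection of $(u\cdot\nabla)v$. Our convention for gradients is $(\nabla u)_{ij}=\partial_ju_i$. We assume throughout:
\begin{enumerate}[{\bf (H1)}]
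\item $p>3/2$ and $\gamma>0$.
\item $g:[1,\infty)\to[1,\infty)$ is nondecreasing and unbounded, and $g(r)\le r$.
\end{enumerate}
Put $\sigma(k):=|k|^2+\gamma|k|^{2p}$ and
$$
\|u\|_s^2:=\sum|k|^{2s}|\hat u_k|^2,\quad \|u\|_\sigma^2:=\sum\sigma(k)|\hat u_k|^2,\quad \|u\|_*^2:=\sum\frac{\sigma(k)}{|k|^2}|\hat u_k|^2 .
$$
Thus $\|u\|_*^2=\|u\|^2+\gamma\|u\|_{p-1}^2$.

A \emph{spectrum} is a family $q=(q_k)_{k\ne0}$ with $q_k=q_{-k}\ge0$. The set
$$
\cN:=\Big\{q:\ |q|_g:=\sum q_k/g(|k|)<\infty\Big\}
$$
is a complete metric space for the distance $\sum|q_k-q_k'|/g(|k|)$, and the finitely supported spectra are dense in it. Let $W$ be a cylindrical Wiener process on $\mH$ and $Q:=\sqrt q\,(D)$. Then \eqref{NS0} reads
\begin{equation}\label{NS}
\dif u+\big[B(u,u)+\nu\sigma(D)u\big]\dif t=Q\,\dif W .
\end{equation}
Since each mode has two polarizations, the input of energy is $\frac12{\rm Tr}\,Q^2=\sum q_k$. Constants may depend on $p$ and $\gamma$. Other dependences are shown by subscripts.

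\subsection{Invariant Measures}
Let $\cI(q,\nu)$ be the set of invariant probability measures of \eqref{NS} on $\mH$. The quantity that we want to estimate is
\begin{equation}\label{defe}
\fe(q,\nu):=\sup_{\mu\in\cI(q,\nu)}\ \nu\int\|u\|_*^2\,\mu(\dif u).
\end{equation}
For the linear equation it would be equal to $\sum q_k/|k|^2$ for every $\nu$. The following facts are proved in the Appendix.

\begin{proposition}\label{Pr1}
Fix $\nu>0$.
\begin{enumerate}[(i)]
\item For $q\in\cN$, Eq.~\eqref{NS} is well posed in $\mH$ and defines a Feller semigroup. If $\sum q_k<\infty$, then It\^o's formula holds for $\|u\|^2$.
\item $\cI(q,\nu)$ is not empty. For each $r<\infty$, the integrals $\int(\|u\|^r+\|u\|_{p-1/2}^2)\,\dif\mu$ are bounded uniformly over $\mu\in\cI(q,\nu)$ and over $q$ in bounded subsets of $\cN$.
\item The function $q\mapsto\fe(q,\nu)$ is upper semicontinuous on $\cN$.
\end{enumerate}
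\end{proposition}

\subsection{Tightness Criterion}
\begin{lemma}\label{Le1}
Let $V^j$ be random elements of $C([0,t];P_{K_j}\mH)$, and let $X^j$ be their flows. Suppose that $\int_0^t\|V^j\|_p^2\dif s$ is bounded in probability, and that for each $L$ the sequence $P_LV^j$ is tight in $C([0,t];\mH)$. Then
$$
A^j(s,x):=\nabla V^j(s,X^j_s(x))
$$
is tight in $L^2([0,t]\times\mT^3)$.
\end{lemma}
\begin{proof}
We drop the index $j$ and work on the event $\int_0^t\|V\|_p^2\dif s\le M$. The flow preserves the Lebesgue measure. If $V^*$ is the maximal function of $|\nabla V|$, then $|V(x)-V(x')|\le C|x-x'|(V^*(x)+V^*(x'))$. As in \cite{CD}, we lift $X$ to $\mR^3$, differentiate in $s$ and use the maximal inequality to get
$$
\int_{\mT^3}\log\Big(1+\frac{|X_s(x+h)-X_s(x)|}{|h|}\Big)\dif x\le\log2+C\sqrt{tM}.
$$
Also $\|X_s-X_{s'}\|_{L^2}\le\sqrt{M|s-s'|}$. By the Riesz-Kolmogorov criterion, $X$ lies in a compact subset of $L^2([0,t]\times\mT^3;\mT^3)$ which depends only on $M$ and $t$. Hence $\nabla P_LV(s,X_s(x))$ is tight for each $L$, being a continuous function of $(P_LV,X)$. It differs from $A$ by at most $L^{1-p}\sqrt M$ in $L^2$, and the lemma follows.
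\end{proof}

\section{Eddy Viscosity Generated by Small-Scale Noise}

The dissipation wavenumber for our equation is
$$
N=N(\nu):=(\gamma\nu^{3/2})^{-1/(2p)} .
$$
The main result of this section says that noise of bounded power, placed beyond this wavenumber, drains the large scales.

\begin{theorem}\label{Th1}
Let $q^0$ be a spectrum with $\eps_0:=\sum q^0_k<\infty$, and let $\delta>0$. There is a radial Lipschitz function $\rho\ge0$, with compact support in $\{|\xi|\ge1\}$, such that the spectra
$$
q^\nu_k:=q^0_k+N^{-3}\rho(k/N)
$$
satisfy $\limsup_{\nu\to0}\fe(q^\nu,\nu)\le\delta$.
\end{theorem}

After some preparation, we study the kinetic equation in Subsection 3.2 and compare it with the fluid in Subsection 3.3. The proof is completed in Subsection 3.4.

\subsection{Rescaling and Energy Estimates}
Fix a smooth radial function $0\le\chi\le1$ which equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. For parameters $c\ge1$ and $R\ge2$, to be chosen later, set
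\begin{equation}\label{prof}
\begin{gathered}
m(\xi):=2|\xi|^{2p},\qquad J(\xi):=\min(1,|\xi|^{-1}),\\
n_0(\xi):=c\,(1-J(\xi))\chi(\xi/R),\qquad \rho:=m\,n_0/|\xi| .
\end{gathered}
\end{equation}
Since $J=|\xi|^{-1}$ on the support of $n_0$, we have
$$
\eps_1:=\int\rho\,\dif\xi=\int mJn_0\,\dif\xi .
$$
As $\nu\to0$, $\sum q^\nu_k\to\eps_0+\eps_1$ and $\max_kq^\nu_k\le\eps_0+o(1)$.

Take any sequence $\nu\to0$ and any measures in $\cI(q^\nu,\nu)$, and let $u$ be the corresponding stationary solutions. All limits in this section are taken along this sequence. With $\lambda:=\nu^{3/2}$, the process $v(t):=\sqrt\nu\,u(\sqrt\nu\,t)$ solves
\begin{equation}\label{eqv}
\dif v+\big[B(v,v)+\lambda\sigma(D)v\big]\dif t=\sqrt\lambda\,Q\,\dif W
\end{equation}
for a new Wiener process $W$. Our aim is to estimate $\mE\|v\|_*^2$. Put
$$
\cE:=\|v\|^2,\qquad \cD:=\|v\|_\sigma^2,\qquad K:=N^{2/3},\qquad V:=P_Kv .
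$$
Let $X$ be the flow of $V$, and $A(t,x):=\nabla V(t,X_t(x))$.

\begin{lemma}\label{Le2}
\begin{enumerate}[(i)]
\item $\mE\cD=\sum q_k^\nu$, and for every integer $j\ge1$,
\begin{equation}\label{mom}
\mE[\cE^j\cD]\le\Big(\sum q^\nu_k+j\max_kq^\nu_k\Big)\mE\cE^j .
\end{equation}
All moments of $\cE$, and $\mE\|\nabla v\|^{2p}$, are bounded uniformly in $\nu$.
\item For each $T$, $\sup_{t\le T}|\cE(t)-\cE(0)|\to0$ in probability.
\item For each $t$, $A$ is tight in $L^2([0,t]\times\mT^3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By It\^o's formula,
$$
\dif\cE=2\lambda\Big(\sum q_k^\nu-\cD\Big)\dif t+2\sqrt\lambda\,\langle v,Q\,\dif W\rangle .
$$
Applying it to $\cE^{j+1}$ and using stationarity, we get the identity and \eqref{mom}. The bounds in (i) follow from $\cE\le\cD$ and $\|\nabla v\|^{2p}\le C\cD\,\cE^{p-1}$. Assertion (ii) follows from the same formula, because $\lambda\to0$. Next, the process
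\begin{equation}\label{defU}
U(t):=P_Lv(t)-\sqrt\lambda\,P_LQW(t)
\end{equation}
is differentiable, and $\|\partial_tU\|\le C_L(\cE+\cE^{1/2})$. So $P_Lv$ is tight in $C([0,t];\mH)$, and (iii) follows from Lemma \ref{Le1}.
\end{proof}

\subsection{A Kinetic Equation}
Let $\cA_T$ be the space of square integrable functions on $(0,T)$ with values in the traceless $3\times3$ matrices. For $a\in\cA_T$, put
$$
\cL:=\partial_t-(a^\top\xi)\cdot\nabla_\xi,
$$
and let $n=n(t,\xi;a)$ solve
\begin{equation}\label{kin}
\cL n+mn=mn_0,\qquad n(0)=0 .
\end{equation}
The characteristics $\dot\xi=-a^\top\xi$ preserve volume, and along them
\begin{equation}\label{duh}
n(t,\xi_t)=\int_0^t(mn_0)(\xi_s)\exp\Big\{-\int_s^tm(\xi_\tau)\dif\tau\Big\}\dif s .
\end{equation}
Thus $n$ is Lipschitz and compactly supported in $\xi$, and $0\le n\le c$. Moreover
$$
\frac{\dif}{\dif t}\int n\,\dif\xi=\int mn_0\,\dif\xi-\int mn\,\dif\xi .
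$$
As $m\ge2$ outside the unit ball and $n\le c$ inside it, we obtain, uniformly in $a$,
\begin{equation}\label{mass}
\sup_t\int n\,\dif\xi\le C_\rho,\qquad \int_0^T\!\!\int mn\,\dif\xi\,\dif t\le C_\rho T .
\end{equation}

The next estimate is the reason for the choice \eqref{prof}. It places no restriction on the size of $a$.

\begin{lemma}\label{Le3}
There are $c_0,C_0>0$, depending only on $p$, with the following property. For every $a\in\cA_T$ and every $H^1$ function $G$ on $[0,T]$ with values in the symmetric traceless matrices,
\begin{align*}
\int_0^T\!\!\int mJn\,\dif\xi\,\dif t\ \ge\ &T\eps_1+c\int_0^T\Big[c_0\,a:G-C_0\big(|G|^2+|\dot G|^2+|a|^2|G|^2\big)\Big]\dif t\\
&-C_0\,cR^{3-2p}\int_0^T|a|^2\dif t-C_\rho\big(1+|G(0)|+|G(T)|\big).
\end{align*}
\end{lemma}
\begin{proof}
Double integrals are over $(0,T)\times\mR^3$. The function $e:=n-n_0$ satisfies $|e|\le c$ and
$$
\cL e+me=h:=(a^\top\xi)\cdot\nabla n_0,\qquad e(0)=-n_0 .
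$$
Write $n_0=c-cJ-c\psi$, with $\psi:=(1-J)(1-\chi(\cdot/R))$. Then
\begin{equation}\label{split}
c\,\cL J=h+h',\qquad h':=c\,(a^\top\xi)\cdot\nabla\psi .
\end{equation}
The function $|\xi||\nabla\psi|$ vanishes for $|\xi|<R$, is bounded, and equals $|\xi|^{-1}$ for $|\xi|>2R$. Since $p>3/2$,
\begin{equation}\label{top}
\int h'^2/m\,\dif\xi\le Cc^2R^{3-2p}|a|^2 .
\end{equation}

Because $a$ is traceless, $h$ has zero mean on each sphere, and so $\int Jh\,\dif\xi=0$. We test the equation for $e$ with $J$ and with $e$, and use \eqref{mass}:
$$
\iint mJe\ge\iint e\,\cL J-C_\rho,\qquad \iint he\ge\iint me^2-C_\rho .
$$
Together with \eqref{split}, \eqref{top} and Young's inequality, this gives
\begin{equation}\label{H}
\iint mJn-T\eps_1=\iint mJe\ge\frac1{2c}\iint me^2-CcR^{3-2p}\int_0^T|a|^2\dif t-C_\rho .
\end{equation}

Now fix a smooth radial function $\vartheta\ge0$, not identically zero and supported in $\{1<|\xi|<2\}$. Put $\Psi:=\vartheta(\xi)\,\xi\cdot G\xi$. On the support of $\vartheta$ we have $h=c|\xi|^{-3}\xi\cdot a\xi$. The mean of $(\omega\cdot a\omega)(\omega\cdot G\omega)$ over the unit sphere is $\frac2{15}\,a:G$. Hence $\int h\Psi\,\dif\xi=c\,c_0\,a:G$ with $c_0>0$. Testing the equation for $e$ with $\Psi$, we find
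\begin{align*}
c\,c_0\int_0^Ta:G\,\dif t&=\iint e\,(m-\cL)\Psi+\Big[\int e\Psi\,\dif\xi\Big]_0^T\\
&\le\frac1{2c}\iint me^2+Cc\int_0^T\big(|G|^2+|\dot G|^2+|a|^2|G|^2\big)\dif t\\
&\quad+Cc\big(|G(0)|+|G(T)|\big).
\end{align*}
Inserting this into \eqref{H} proves the lemma.
\end{proof}

\subsection{A Lower Bound for the Small-Scale Dissipation}
Put $y:=\lambda^{-1/2}v$. Since $\lambda\gamma N^{2p}=1$, we have $\||D/N|^py\|^2=\gamma\|v\|_p^2\le\cD$, and
\begin{equation}\label{eqy}
\dif y+\big[B(v,y)+|D/N|^{2p}y+\lambda|D|^2y\big]\dif t=Q\,\dif W .
\end{equation}
Let $0\le\varphi\le1$ be smooth and radial, with compact support in $\mR^3\setminus\{0\}$. For $a\in\cA_t$ define
$$
\Gamma_t(a):=\int mJ\varphi^2\,n(t,\xi;a)\,\dif\xi .
$$
This function is bounded uniformly in $t$ and $a$. By \eqref{duh}, it is uniformly continuous on bounded subsets of $\cA_t$.

\begin{proposition}\label{Pr2}
For each $t>0$,
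$$
\Big(\int_{\mT^3}\Gamma_t(A(\cdot,x))\,\dif x-\big\||D/N|^p\varphi(D/N)y(t)\big\|^2\Big)^+\to0\quad\text{in probability.}
$$
\end{proposition}
\begin{proof}
\emph{Step 1. The adjoint symbol.} Let $a\in\cA_t$ and $s\le t$. On $[s,t]$ consider
\begin{equation}\label{kelvin}
\dot\xi=-a^\top\xi,\qquad \dot b=-ab+2\frac{\xi\cdot ab}{|\xi|^2}\,\xi,\qquad \xi_s=\xi\ne0,\quad b_s\perp\xi .
\end{equation}
The relation $b\perp\xi$ is preserved. For two solutions $b^1,b^2$, the derivative of $\det(b^1,b^2,\xi)$ is $-{\rm tr}(a)\det(b^1,b^2,\xi)=0$. Let $\Theta_{s,t}(\xi)$ be the matrix which sends $b_s$ to $b_t$ and $\xi$ to $0$. It multiplies areas in $\xi^\perp$ by $|\xi|/|\xi_t|$, so its Hilbert-Schmidt norm satisfies
\begin{equation}\label{det}
|\Theta_{s,t}(\xi)|^2\ge2|\xi|/|\xi_t| .
\end{equation}
Define the matrix symbol
$$
\beta_a(s,\xi):=|\xi_t|^p\varphi(\xi_t)\exp\Big\{-\frac12\int_s^tm(\xi_\tau)\dif\tau\Big\}\Theta_{s,t}(\xi).
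$$
It is real and even in $\xi$, and $\beta_a(s,\xi)\xi=0$. If $\|a\|_{\cA_t}\le\Lambda$, it is supported in $\{C_\Lambda^{-1}\le|\xi|\le C_\Lambda\}$, and each of its $\xi$-derivatives is bounded in terms of $\Lambda$. (The dependence on $t$, $\varphi$ and $\rho$ is not shown in this proof.)

Along solutions of \eqref{kelvin}, the vector $\exp\{-\frac12\int_0^sm(\xi_\tau)\dif\tau\}\beta_a(s,\xi_s)b_s$ does not depend on $s$. Therefore
\begin{equation}\label{adj}
\big(\partial_s\beta_a-|\xi|^{2p}\beta_a-(a^\top\xi)\cdot\nabla_\xi\beta_a-\beta_aa\big)b=0\qquad\text{for }b\perp\xi .
\end{equation}
By \eqref{det}, \eqref{duh} and the change of variables $\xi\mapsto\xi_t$,
\begin{equation}\label{var}
\Sigma(a):=\int_0^t\!\!\int\rho\,|\beta_a|^2\dif\xi\,\dif s\ge\int\frac{m}{|\xi|}\varphi^2\,n(t,\xi;a)\,\dif\xi\ge\Gamma_t(a).
\end{equation}

\emph{Step 2. The equation along particle paths.} Let $x\mapsto a(x)\in\cA_t$ be a deterministic measurable map with finitely many values, and put $E:=\{x:\|a(x)\|_{\cA_t}\le\Lambda\}$. For $x\in E$ write $\beta=\beta_{a(x)}$, and set
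\begin{align*}
Z_s(x)&:=[\beta(s,D/N)y(s)](X_s(x)),\\
\cM_s(x)&:=\int_0^s[\beta(\tau,D/N)Q\,\dif W_\tau](X_\tau(x)).
\end{align*}
We claim that $Z_t=Z_0+\cM_t+\cR$, where
\begin{equation}\label{rem}
\|\cR\|_{L^1(E)}\le C_\Lambda\|A-a\|_{L^2([0,t]\times\mT^3)}\Big(\int_0^t\cD\,\dif s\Big)^{1/2}+o(1)\int_0^t(1+\cD)\,\dif s .
\end{equation}
Here $o(1)$ is deterministic and may depend on the map $a$, but $C_\Lambda$ does not.

Indeed, $Z_s(x)$ is a finite Fourier sum and $X$ is adapted and $C^1$ in time, so the ordinary product rule applies. Since $\beta\xi=0$, the Leray projection in \eqref{eqy} drops out. Write $v=V+v'$. Let $\tilde y$ be the part of $y$ with frequencies in $[N/C_\Lambda',C_\Lambda'N]$, with $C'_\Lambda$ large. Then $\|\tilde y\|\le C_\Lambda\cD^{1/2}$. As $K/N\to0$, for large $N$ we have
$$
\beta(D/N)(v\cdot\nabla y)=\beta(D/N)\big[V\cdot\nabla\tilde y+\tilde y\cdot\nabla V+\lambda^{-1/2}{\rm div}(v'\otimes v')\big].
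$$

In the last term, one of the two factors must have frequency at least $N/C'_\Lambda$. So its $L^1$ norm is at most $C_\Lambda NK^{-p}\cD$, and $NK^{-p}\to0$ by {\bf (H1)}. The term $\lambda|D|^2y$ in \eqref{eqy} contributes at most $C_\Lambda\lambda N^2\cD^{1/2}$, and $\lambda N^2\to0$.

For the other two terms, write $\beta(D/N)w(x')=\int\check\beta(z)w(x'-z/N)\,\dif z$. Expand $V(x'-z/N)$ to first order and $\nabla V(x'-z/N)$ to order zero around $x'$. With $F:=\nabla V(x')$ regarded as a constant matrix, this gives, at the point $x'$,
$$
\beta(D/N)\big[V\cdot\nabla\tilde y+\tilde y\cdot\nabla V\big]=V\cdot\nabla\beta(D/N)\tilde y+\big[(F^\top\xi)\cdot\nabla_\xi\beta+\beta F\big](D/N)\tilde y+r,
$$
where
$$
\|r\|_{L^1}\le C_\Lambda N^{-1}\|\nabla^2V\|\,\|\tilde y\|\le C_\Lambda(K/N)\cD .
$$
We evaluate at $x'=X_s(x)$, so that $F=A(s,x)$. The first term on the right is cancelled by the motion of $X_s(x)$. By \eqref{adj}, apart from the errors already estimated, the drift of $Z$ is
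$$
-\big[((A-a)^\top\xi)\cdot\nabla_\xi\beta+\beta(A-a)\big](D/N)\tilde y\,(X_s(x)).
$$
The kernels of $\beta$ and $\xi_i\partial_j\beta$ are bounded by $C_\Lambda(1+|z|)^{-4}$, whatever the value of $a(x)$. So this drift is bounded by $C_\Lambda|A-a|\,Y(X_s(x))$, with a function $Y$ such that $\|Y\|\le\|\tilde y\|$. Since $X_s$ preserves the measure, \eqref{rem} follows.

\emph{Step 3. A law of large numbers.} The noise is homogeneous. Hence the quadratic covariation of $\cM(x)$ is deterministic, with density $\sum_kq_k^\nu\,\beta\beta^\top(s,k/N)$. By L\'evy's theorem, $\cM(x)$ is a centered Gaussian process whose increments are independent of the past. By convergence of Riemann sums, $\mE|\cM_t(x)|^2\to\Sigma(a(x))\le C_\Lambda$.

For $M\ge1$ put $f(z):=M(1-e^{-|z|^2/M})$. This function has bounded derivatives, and
$$
|z|^2-|z|^4/(2M)\le f(z)\le|z|^2 .
$$
Let $f_s(x,z):=\mE f(z+\cM_t(x)-\cM_s(x))$. Then $I_s:=\int_Ef_s(x,Z_0+\cM_s)\,\dif x$ is a martingale, and
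$$
\dif I_s=\int_E\nabla_zf_s(x,Z_0+\cM_s)\cdot\dif\cM_s(x)\,\dif x .
$$
Split $E$ according to the finitely many values of $a$, and change variables by $X_s$. On each piece, $\dif I_s$ is the scalar product of $\beta(s,D/N)Q\,\dif W_s$ with a bounded function. The quadratic variation of $I$ is therefore at most $C_{a,M}\max\{q_k^\nu:|k|\ge N/C_\Lambda\}$, which tends to zero. So $I_t-I_0\to0$ in probability.

By Anderson's inequality \cite{An}, a translation can only decrease the probability that a centered Gaussian vector lies in a centered ball. Hence $f_0(x,z)\ge\mE f(\cM_t(x))$ for all $z$. With \eqref{var}, we conclude that
\begin{equation}\label{LLN}
\int_Ef(Z_0+\cM_t)\,\dif x\ge\int_E\Gamma_t(a(x))\,\dif x-\frac{C_\Lambda}M-o_P(1),
\end{equation}
where $o_P(1)$ tends to zero in probability.

\emph{Step 4. Conclusion.} Fix $\eta>0$. Choose $M_0$ such that the event $\Omega_0:=\{\int_0^t\cD\,\dif s\le M_0\}$ has probability at least $1-\eta$ for all $\nu$. On $\Omega_0$ we have $\|A\|_{L^2}^2\le M_0$. Next choose $\Lambda$ with $(\sqrt{M_0}+1)^2\Lambda^{-2}\sup\Gamma_t\le\eta$, and then $M$ with $C_\Lambda/M\le\eta$.

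Finally choose $\kappa\le1$ so small that, on $\Omega_0$, the condition $\|A-a\|_{L^2}\le\kappa$ has two consequences. First, $\int|\Gamma_t(A)-\Gamma_t(a)|\,\dif x\le\eta$. Second, the first term in \eqref{rem}, multiplied by the Lipschitz constant of $f$, is at most $\eta$. These choices do not depend on $a$.

By Lemma \ref{Le2}(iii), there is a finite family of maps $a$ as in Step 2 such that, with probability at least $1-\eta$, one of them is within distance $\kappa$ of $A$. Both \eqref{rem} and \eqref{LLN} hold for all members of this family at once. For every $a$, $Z_t(x)$ is the value of $|D/N|^p\varphi(D/N)y(t)$ at $X_t(x)$. So with probability at least $1-2\eta$,
$$
\big\||D/N|^p\varphi(D/N)y(t)\big\|^2\ge\int_Ef(Z_t)\,\dif x\ge\int_{\mT^3}\Gamma_t(A(\cdot,x))\,\dif x-4\eta-o_P(1).
$$
As $\eta$ is arbitrary, the proof is finished.
\end{proof}

\subsection{Proof of Theorem \ref{Th1}}
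Given $c$, fix $R$ so large that $C_0cR^{3-2p}\le1/2$. This is possible because $p>3/2$. Let $T\ge1$ and $\eta\in(0,1)$, and take $\varphi=1$ on $\{\eta\le|\xi|\le1/\eta\}$. By \eqref{mass} and $n\le c$,
$$
\int_0^T\Gamma_t(a)\,\dif t\ge\int_0^T\!\!\int mJn\,\dif\xi\,\dif t-C_\rho\eta T .
$$
For large $N$, the frequency supports of $V$ and $\varphi(D/N)y$ are disjoint, so
$$
\cD\ge\|V\|_\sigma^2+\||D/N|^p\varphi(D/N)y\|^2 .
$$
We combine this with Proposition \ref{Pr2} and with Lemma \ref{Le3}, applied for each $x$ to $a=A(\cdot,x)$. Note that $\int|A|^2\dif x=\|\nabla V\|^2\le\|V\|_\sigma^2$. Denote the time average over $[0,T]$ by a bar. For every random field $G(t,x)$ which is as in Lemma \ref{Le3} for each $x$, we obtain the pathwise inequality
\begin{equation}\label{key}
\begin{aligned}
\overline{\cD}\ \ge\ &\eps_1+\tfrac12\overline{\|V\|_\sigma^2}
+c\,\overline{\int\big[c_0A:G-C_0(|G|^2+|\partial_tG|^2+|A|^2|G|^2)\big]\dif x}\\
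&-C_\rho\Big(\eta+\frac{1+\|G(0)\|+\|G(T)\|}{T}\Big)-r_\nu .
\end{aligned}
\end{equation}
Here $r_\nu$ is the time average of the quantity in Proposition \ref{Pr2}. It is bounded by a constant and tends to zero in every $L^r(\Omega)$, $r<\infty$. We use \eqref{key} three times. Each time we let first $\nu\to0$, and then $\eta\to0$ and $T\to\infty$.

First take $G=0$. Since $\mE\cD\to\eps_0+\eps_1$ and $\cE\le\|V\|^2+K^{-2}\cD$, we get
\begin{equation}\label{b1}
\limsup\mE\|V\|_\sigma^2\le2\eps_0,\qquad \limsup\mE\cE\le2\eps_0 .
\end{equation}

Next take $G=0$ again, and multiply \eqref{key} by $\cE_*:=\inf_{t\le T}\cE(t)$. By stationarity and \eqref{mom},
$$
\mE[\cE_*\overline\cD]\le\mE[\cE\cD]\le(\eps_1+2\eps_0+o(1))\,\mE\cE .
$$
By Lemma \ref{Le2}, $\cE(t)-\cE_*\to0$ in every $L^r(\Omega)$, and $\|\nabla V\|^2$ is bounded in $L^p(\Omega)$. So $\mE\cE_*=\mE\cE+o(1)$, and
$$
\mE\big[\cE_*\overline{\|V\|_\sigma^2}\big]\ge\mE[\cE\|\nabla V\|^2]-o(1).
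$$
The terms containing $\eps_1$ cancel. Using \eqref{b1} and $\cE^2\le\cE\|\nabla V\|^2+K^{-2}\cE\cD$, we find
\begin{equation}\label{b2}
\limsup\mE[\cE\|\nabla V\|^2]\le8\eps_0^2,\qquad \limsup\mE\cE^2\le8\eps_0^2 .
\end{equation}
The point of \eqref{b1} and \eqref{b2} is that the right-hand sides do not depend on $c$.

Finally, fix $L$ and take
$$
G(t,x):=\tfrac12c^{-1/2}\big(\nabla U+\nabla U^\top\big)(t,X_t(x)),
$$
with $U$ given by \eqref{defU}. Since $V$ and $U$ are divergence free,
$$
\int A:G\,\dif x=\tfrac12c^{-1/2}\langle\nabla P_Lv,\nabla U\rangle .
$$
Moreover,
$$
\sup_x|G|\le C_Lc^{-1/2}\|U\|,\qquad \|\partial_tG\|\le C_Lc^{-1/2}\big(\cE+\cE^{1/2}+\cE^{1/2}\|U\|\big),
$$
and $\sup_{t\le T}\|U-P_Lv\|\to0$ in every $L^r(\Omega)$. Taking expectations in \eqref{key}, we obtain
$$
\frac{c_0}2c^{1/2}\limsup\mE\|\nabla P_Lv\|^2\le\eps_0+C_L\limsup\mE\big[\cE+\cE^2+\cE\|\nabla V\|^2\big].
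$$
By \eqref{b1} and \eqref{b2}, the right-hand side is at most $C_L(1+\eps_0^2)$. Now
$$
\|v\|_*^2\le C_L\|\nabla P_Lv\|^2+L^{-2}\|V\|_\sigma^2+K^{-2}\cD,
$$
and therefore
$$
\limsup\mE\|v\|_*^2\le C_L(1+\eps_0^2)\,c^{-1/2}+2\eps_0L^{-2}.
$$
We choose $L$, and then $c$, so that the right-hand side is at most $\delta$. These choices do not depend on the sequence of viscosities or on the invariant measures. Since $\mE\|v\|_*^2=\nu\mE\|u\|_*^2$, the theorem is proved. \qed

\section{Anomalous Dissipation for a Fixed Noise}

We can now prove the main theorem of the paper.

\begin{theorem}\label{Th2}
Assume {\bf (H1)} and {\bf (H2)}. There is a dense $G_\delta$ subset of $\cN$ such that, for every spectrum $q$ in it, there are viscosities $\nu_n\to0$ with
\begin{equation}\label{main}
\lim_{n\to\infty}\ \sup_{\mu\in\cI(q,\nu_n)}\ \nu_n\int\big(\|u\|^2+\gamma\|u\|_{p-1}^2\big)\,\mu(\dif u)=0 .
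\end{equation}
The same is true if $\cN$ is replaced by the subset of spectra with prescribed values on a finite set of modes.
\end{theorem}
\begin{proof}
By Proposition \ref{Pr1}(iii), the sets
$$
O_n:=\bigcup_{\nu<1/n}\{q\in\cN:\ \fe(q,\nu)<1/n\}
$$
are open. Let $q^0$ be finitely supported, and apply Theorem \ref{Th1} with $\delta=1/(2n)$. Then $q^\nu\in O_n$ for small $\nu$. Since $g$ is unbounded,
$$
|q^\nu-q^0|_g\le\frac{\eps_1+o(1)}{g(N(\nu))}\to0 .
$$
So $O_n$ is dense, and by Baire's theorem $\bigcap_nO_n$ has the required properties. As $q^\nu_k=q^0_k$ for $|k|<N(\nu)$, the argument also applies in the closed subsets described in the last assertion.
\end{proof}

\begin{remark}
The space $\cN$ does not depend on $\gamma$. Intersecting the residual sets for $\gamma=1,\frac12,\frac13,\dots$, we see that for a generic $q$ the relation \eqref{main} also holds along a sequence $(\nu_n,\gamma_n)\to(0,0)$.
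\end{remark}

\section{The Four-Fifths Law}

For $\mu\in\cI(q,\nu)$, the mean energy flux through the wavenumber $K$ is
$$
\Pi_K:=\int\langle B(u,u),P_Ku\rangle\,\dif\mu .
$$
Let $\delta_hu:=u(\cdot+h)-u$, and let $\dif\omega$ be the uniform probability on the unit sphere. As in \cite{BCPW}, the third order structure functions are
\begin{align*}
S_\parallel(\ell)&:=\int\!\!\int_{\mathbb S^2}\!\int_{\mT^3}(\delta_{\ell\omega}u\cdot\omega)^3\,\dif x\,\dif\omega\,\dif\mu,\\
S_0(\ell)&:=\int\!\!\int_{\mathbb S^2}\!\int_{\mT^3}|\delta_{\ell\omega}u|^2\,\delta_{\ell\omega}u\cdot\omega\,\dif x\,\dif\omega\,\dif\mu .
\end{align*}
They are finite by Proposition \ref{Pr1}(ii) and the inequality $\|u\|_{L^3}^2\le C\|u\|\,\|u\|_1$.

Let $j_1,j_2$ be the spherical Bessel functions, and put
$$
\Phi_\parallel(r):=15j_2(r)/r^2,\qquad \Phi_0(r):=3j_1(r)/r .
$$
Both functions tend to $1$ as $r\to0$ and are bounded by $C\min(1,r^{-2})$. The power injected at scales larger than $\ell$ is measured by
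$$
\eps(\ell):=\sum_{|k|\le1/\ell}q_k,\qquad \eps_\parallel(\ell):=\sum q_k\Phi_\parallel(|k|\ell),\qquad \eps_\circ(\ell):=\sum q_k\Phi_0(|k|\ell).
$$

\begin{theorem}\label{Th3}
Assume {\bf (H1)} and {\bf (H2)}. For every $q$ in a dense $G_\delta$ subset of $\cN$, there are sequences $\nu_n\to0$ and $\ell_n\to0$ such that the following limits hold, uniformly over $\mu\in\cI(q,\nu_n)$.
\begin{enumerate}[(i)]
\item For each fixed $K$ and each fixed $\ell>0$,
$$
\Pi_K\to\sum_{|k|\le K}q_k,\qquad \frac{S_\parallel(\ell)}\ell\to-\frac45\,\eps_\parallel(\ell),\qquad \frac{S_0(\ell)}\ell\to-\frac43\,\eps_\circ(\ell).
$$
\item Uniformly for $\ell$ in the inertial range $[\ell_n/n,\ell_n]$,
$$
\frac{S_\parallel(\ell)}{\eps(\ell_n)\,\ell}\to-\frac45,\qquad \frac{S_0(\ell)}{\eps(\ell_n)\,\ell}\to-\frac43 .
$$
\end{enumerate}
\end{theorem}
\begin{proof}
Let $T_k(u):={\rm Re}\big(\overline{\widehat{B(u,u)}_k}\cdot\hat u_k\big)$. By It\^o's formula for $|\hat u_k|^2$ and stationarity,
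$$
\int T_k\,\dif\mu=q_k-\nu\sigma(k)\int|\hat u_k|^2\dif\mu .
$$
We insert this into the definition of $\Pi_K$ and into the identities of Lemma \ref{Le4} below. For all $q\in\cN$, $\nu>0$ and $\mu\in\cI(q,\nu)$, we get
\begin{equation}\label{err}
\begin{gathered}
\Big|\Pi_K-\sum_{|k|\le K}q_k\Big|\le K^2\fe(q,\nu),\\
\Big|\frac{S_\parallel(\ell)}\ell+\frac45\eps_\parallel(\ell)\Big|+\Big|\frac{S_0(\ell)}\ell+\frac43\eps_\circ(\ell)\Big|\le C\ell^{-2}\fe(q,\nu).
\end{gathered}
\end{equation}
So (i) follows from Theorem \ref{Th2}.

For (ii), let $O_n'$ be the set of all $q$ for which there is $\ell_n<1/n$ with $\eps(\ell_n)>0$ and
$$
\sup_{\ell\in[\ell_n/n,\,\ell_n]}\Big(\Big|\frac{\eps_\parallel(\ell)}{\eps(\ell_n)}-1\Big|+\Big|\frac{\eps_\circ(\ell)}{\eps(\ell_n)}-1\Big|\Big)<\frac1n .
$$
Since $g(r)\le r$, the quantities $\eps_\parallel(\ell)$ and $\eps_\circ(\ell)$ are continuous in $q$, locally uniformly in $\ell>0$. Hence $O'_n$ is open. It contains every nonzero finitely supported spectrum, so it is dense. For $q\in\bigcap_n(O_n\cap O_n')$, choose $\nu_n<1/n$ with $\fe(q,\nu_n)\le n^{-3}\ell_n^2\min(1,\eps(\ell_n))$, and apply \eqref{err}.
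\end{proof}

If the noise beyond the dissipation wavenumber may depend on $\nu$, then we obtain the law in exactly the form of \cite{BCPW}, and for all small viscosities.

\begin{corollary}
Let $q^0$ be any spectrum with $\eps_0=\sum q_k^0<\infty$. There are spectra $q^\nu$ with finite input and with $q^\nu_k=q^0_k$ for $|k|<N(\nu)$, and lengths $\ell_D(\nu)\to0$, such that $\fe(q^\nu,\nu)\to0$ and
$$
\lim_{\ell_I\to0}\ \limsup_{\nu\to0}\ \sup_{\mu\in\cI(q^\nu,\nu)}\ \sup_{\ell_D(\nu)\le\ell\le\ell_I}\Big|\frac{S_\parallel(\ell)}\ell+\frac45\,\eps_0\Big|=0 .
$$
\end{corollary}
\begin{proof}
In Theorem \ref{Th1}, let $\delta$ decrease to zero with $\nu$ so slowly that
$$
\theta_\nu:=\fe(q^\nu,\nu)+N^{-2}\sum q_k^\nu\to0 .
$$
The spectrum $q^\nu-q^0$ contributes at most $C\ell^{-2}\theta_\nu$ to $\eps_\parallel(\ell)$. The contribution of $q^0$ tends to $\eps_0$ as $\ell\to0$. Take $\ell_D=\theta_\nu^{1/4}$ and use \eqref{err}.
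\end{proof}

\section{Appendix}

\subsection{Proof of Proposition \ref{Pr1}}
For $b\ge0$, let $z$ solve
$$
\dif z+(\nu\sigma(D)+b)z\,\dif t=Q\,\dif W,\qquad z(0)=0 .
$$
By {\bf (H2)},
$$
\mE\|z(t)\|_s^2\le|q|_g\sup_k\frac{|k|^{2s+1}}{\nu\sigma(k)+b}.
$$
The supremum is finite for $s=p-\frac12$. For $s<p-\frac12$ it tends to zero as $b\to\infty$. Estimating each mode separately also shows that $z$ is continuous in $\mH$.

Fix $s\in(1,p-\frac12)$ and put $\zeta(t):=\|z(t)\|_{W^{1,\infty}}$. The field $|D|^sz(t)$ is homogeneous and Gaussian, so all its $L^r(\Omega\times\mT^3)$ norms, $r<\infty$, are comparable. By the Sobolev embedding, $\mE\zeta(t)^2\le C\,\mE\|z(t)\|_s^2$. By Fernique's theorem, for each $r$,
\begin{equation}\label{fer}
\sup_t\mE e^{r\zeta(t)}\to1\quad\text{as }b\to\infty,
\end{equation}
uniformly for bounded $|q|_g$.

The difference $w=u-z$ solves
$$
\partial_tw+\nu\sigma(D)w+B(w+z,w+z)=bz,
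$$
and satisfies the a priori estimate
\begin{equation}\label{enw}
\frac{\dif}{\dif t}\|w\|^2+\nu\|w\|_\sigma^2\le\Big(2\zeta-\frac\nu2\Big)\|w\|^2+C_{\nu,b}(\zeta^2+\zeta^4).
\end{equation}
Since $p>3/2$, we have $|\langle B(w_1,w_2),w_3\rangle|\le C\|w_1\|_p\|w_2\|_1\|w_3\|$. The Galerkin method and Gronwall's inequality then give, as in \cite{Li}, a unique solution $w\in C([0,T];\mH)\cap L^2(0,T;H^p)$. It depends continuously on $u(0)\in\mH$ and $z\in L^4(0,T;W^{1,\infty})$. This proves well-posedness and the Feller property. If $\sum q_k<\infty$, then $u\in L^2(0,T;H^p)$ and $B(u,u)\in L^2(0,T;H^{-p})$, so It\^o's formula in the Gelfand triple applies. This proves (i).

By \eqref{enw},
$$
\|u(1)\|\le\exp\Big\{-\frac\nu4+\int_0^1\zeta\,\dif t\Big\}\|u(0)\|+\Xi,
$$
where $\Xi$ depends only on $z$ and has all moments. Choose $b$ large, and use Jensen's inequality and \eqref{fer}. For deterministic $u(0)$ we obtain $\mE\|u(1)\|^r\le\theta\|u(0)\|^r+C$, with $\theta<1$ and $C$ uniform for bounded $|q|_g$. Hence $\int\|u\|^r\dif\mu\le C/(1-\theta)$ for every invariant measure. Integrating \eqref{enw} over $[0,1]$ and adding $z$, we get the bound for $\int\|u\|^2_{p-1/2}\dif\mu$. The same estimates give the existence of an invariant measure by the Krylov-Bogoliubov theorem. This proves (ii).

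Finally, let $q^j\to q$ in $\cN$ and $\mu_j\in\cI(q^j,\nu)$. By (ii) and interpolation, the measures $\mu_j$ are tight in $H^{p-1}$, and $\|u\|_*^2$ is uniformly integrable. Since $(\sqrt{q_k^j}-\sqrt{q_k})^2\le|q^j_k-q_k|$, the bounds above show that $z^j\to z$ in probability, in $L^4(0,T;W^{1,\infty})$ and in $\mH$ at each fixed time. By continuous dependence, every limit point of $\mu_j$ belongs to $\cI(q,\nu)$. This proves (iii). \qed

\subsection{The Structure Functions in Fourier Variables}
The following identities are a Fourier form of the K\'arm\'an-Howarth-Monin relation (cf.~\cite{BCPW}).

\begin{lemma}\label{Le4}
For $u\in\mH\cap H^1$ and $\ell>0$,
\begin{align*}
\int_{\mathbb S^2}\!\int_{\mT^3}(\delta_{\ell\omega}u\cdot\omega)^3\,\dif x\,\dif\omega&=-\frac45\,\ell\sum_kT_k(u)\,\Phi_\parallel(|k|\ell),\\
\int_{\mathbb S^2}\!\int_{\mT^3}|\delta_{\ell\omega}u|^2\,\delta_{\ell\omega}u\cdot\omega\,\dif x\,\dif\omega&=-\frac43\,\ell\sum_kT_k(u)\,\Phi_0(|k|\ell).
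\end{align*}
Both series converge absolutely and are dominated by $C_\ell\|u\|_{L^3}^3$.
\end{lemma}
\begin{proof}
Let $R_{ij}:=u_iu_j$. We sum over repeated indices, and put
$$
b_{ij,l}(h):=\int_{\mT^3}u_i(x)u_j(x)u_l(x+h)\,\dif x=\sum_k\overline{\hat R_{ij}(k)}\,\hat u_l(k)e^{ik\cdot h}.
$$
Expanding the increments, we see that the two left-hand sides are equal to
$$
6\int_{\mathbb S^2}\omega_i\omega_j\omega_l\,b_{ij,l}(\ell\omega)\,\dif\omega\qquad\text{and}\qquad 2\int_{\mathbb S^2}\omega_l\,(b_{ii,l}+2b_{il,i})(\ell\omega)\,\dif\omega .
$$
Put $e=k/|k|$ and $r=|k|\ell$. Differentiating $\int e^{i\xi\cdot\omega}\dif\omega=j_0(|\xi|)$ gives
\begin{align*}
\int\omega_l\,e^{ire\cdot\omega}\dif\omega&=i\,j_1(r)e_l,\\
\int\omega_i\omega_j\omega_l\,e^{ire\cdot\omega}\dif\omega&=i\,\frac{j_2(r)}r(\delta_{ij}e_l+\delta_{il}e_j+\delta_{jl}e_i)-i\,j_3(r)e_ie_je_l .
\end{align*}
We have $e\cdot\hat u(k)=0$ and ${\rm Re}\big(i\,e_j\overline{\hat R_{ij}(k)}\hat u_i(k)\big)=-T_k/|k|$. So the two expressions are
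$$
-12\,\ell\sum_kT_k\,j_2(r)/r^2\qquad\text{and}\qquad -4\,\ell\sum_kT_k\,j_1(r)/r,
$$
as claimed. Finally,
$$
\sum|k|^{-2}|T_k|\le C\|R\|_{H^{-1}}\|u\|\le C\|R\|_{L^{3/2}}\|u\|\le C\|u\|_{L^3}^3 .
$$
\end{proof}

\end{document}
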